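\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\cnt}[1]{\mathtt{cnt}[#1]}
\newcommand{\val}{\mathit{val}_p}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Short proofs are hard to recognise]{Short proofs are hard to recognise:\\ Undecidability of $k$-Provability in Peano Arithmetic}
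\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is undecidable whether a sentence has a proof of at most $k$ steps in the usual Hilbert-style formulation of Peano arithmetic, where addition and multiplication are function symbols. The question goes back to Parikh, who gave a decision procedure for the relational formulation in 1973. Our result holds for every sufficiently large fixed $k$, and already for the numerical instances of one provable formula. We reduce from Hilbert's 10$^{th}$ problem by counting, inside arithmetic, the symbols of a second-order unifier. The count uses a hypothesis that is false but has no short refutation. For formulas with free variables, the result survives the customary changes of calculus, and it shows that Kreisel's conjecture cannot hold with a step bound depending on $k$ alone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

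A formal proof can be measured by its number of symbols or by its number of steps. A bound on symbols leaves essentially finitely many candidate proofs. A bound on steps does not, because one line may contain arbitrarily large terms. Once the schema or rule behind each line is fixed, finding these terms is a second-order unification problem~\cite{KP88,Far91}. The \emph{$k$-provability problem} for a calculus asks whether a given formula has a proof of at most $k$ steps.

In this paper, we reduce Hilbert's 10$^{th}$ problem to $k$-provability in Peano arithmetic ($\PA$). We work with the textbook system: (i) the function symbols are $0,S,+,\cdot$, (ii) induction and universal instantiation are unrestricted schemata, and (iii) the rules are modus ponens and generalisation.

Our presentation parallels the counting method of Cerna and Parsert~\cite{CP26}, whose terminology we borrow. They turn a polynomial into a second-order unification problem whose unifiers store numbers as multiplicities of symbols. Counting occurrences on the two sides gives back the polynomial equation, and associativity ensures that equal counts suffice for unification. Their count proceeds by induction on the \emph{problem}, so its length is the same however large the \emph{unifier} is. We carry out a similar count within $\PA$, using composition of unary terms as the associative operation. The resulting proofs hold an arbitrarily large solution in a fixed number of lines.

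The study of $k$-provability began with Parikh~\cite{Par73}, whose motivation was \emph{Kreisel's conjecture}~\cite[Problem~34]{Fri75}: if all numerical instances of $A(x)$ are provable in $k$ steps, then $\forall x\,A(x)$ is provable. Parikh treated the variant of $\PA$ in which addition and multiplication are ternary relations. For this variant he proved the conjecture and the decidability of $k$-provability. Farmer~\cite{Far91} obtained decidability for further formulations of arithmetic, and Hrube\v{s}~\cite{Hru09} proved the conjecture when induction is replaced by the minimality principle. The following negative results are known:
\begin{itemize}
\item it is undecidable whether a formula has a proof with a prescribed skeleton~\cite{Ore87,KP88},
\item $k$-provability is undecidable for the sequent calculus of pure logic~\cite{Bus91}, and
\item Kreisel's conjecture fails when $\PA$ is extended by a symbol for subtraction, or by a function symbol about which nothing is assumed~\cite{Hru07}.
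\end{itemize}
None of these settles $k$-provability in $\PA$. Excluding one skeleton does not exclude the others, and induction provides shortcuts that pure logic lacks. Santos and Kahle~\cite{SK21} obtained partial decidability results and recorded the following question as open:
\begin{quote}
Is $k$-provability decidable for the usual Hilbert-style formulation of $\PA$?
\end{quote}
We answer it negatively. Our contributions are the following:
\begin{itemize}
\item We construct terms of ordinary arithmetic that, in a proof with few axioms, can stand in for a new function symbol.
\item For every recursively enumerable set $W$ and every sufficiently large $k$, we give a provable formula $\varphi(u)$ such that the sentence $\varphi(\num{e})$ has a proof of at most $k$ steps exactly when $e\in W$ (Theorem~\ref{thm:main}).
\item For formulas with free variables, we obtain an arbitrarily large gap between the positive and the negative instances (Theorem~\ref{thm:gap}). This transfers undecidability to other calculi.
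\end{itemize}

Let us illustrate the encoding. We store a number $m$ as the term $S^m z$, which has $m$ occurrences of $S$. Arithmetic can read off this multiplicity by putting $z=0$. Composing two such terms adds their multiplicities, and composing $n$ copies of $S^m z$ multiplies them. To certify that $S^6z$ consists of two copies of $S^3z$, take any term $q(x,y,z)$ and consider
\[
\bigl(\bigl(w+q(\num{3},S^2y,S^6z)\bigr)+q(\num{3},Sy,S^3z)\bigr)+q(\num{3},y,z).
\]
With $M(y,z,w)$ standing for $(w+q(\num{3},Sy,S^3z))+q(\num{3},y,z)$, this term can be read both as
\[
M\bigl(y,z,\,w+q(\num{3},S^2y,S^6z)\bigr)\qquad\text{and as}\qquad M(Sy,S^3z,w)+q(\num{3},y,z).
\]
The equation between the two readings has the form $t=t$, so it is as cheap to prove for large numbers as for $3$ and $2$. Now assume that $q(x,y,z)$ equals $1$ when $z=x\cdot y$ and equals $0$ otherwise. If $\num{6}\neq\num{3}\cdot\num{2}$, the equation yields an infinite descending sequence of values of $M$, which induction rules out. Under this assumption on $q$, therefore, every true product has a proof of a fixed number of steps.

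No term of arithmetic satisfies the assumption. We make it nevertheless, for the term
\[
q_N\ :=\ ((p_1\cdot x)\cdot y)\cdot z\ +\ \cdots\ +\ ((p_N\cdot x)\cdot y)\cdot z,
\]
where $p_1,\ldots,p_N$ are distinct variables. It is refuted by checking, one summand at a time, that $q_N(0,0,0)=0$. We show that there is no substantially faster way. A proof with few axioms never takes one of the summands apart, and it remains sound when that summand is reinterpreted as the function we want. Setting all $p_i$ to $0$ removes the other summands and makes the assumption true. Thus a short proof cannot use the assumption to show that an unsolvable equation is solvable.

Several ingredients come from earlier work. The two readings of one list are Goldfarb's encoding of multiplication~\cite{Gol81}, and shifted sums were used to shorten arithmetical proofs by Yukami~\cite{Yuk84}. That an extra function symbol yields bounded proofs of true Diophantine sentences is in substance due to Hrube\v{s}~\cite{Hru07}. We prove the version we need directly, since no equality axioms for the extra symbol are available to us. Hrube\v{s} also suggests a counterexample to a sharpened form of Kreisel's conjecture, and we claim no priority for the general plan of replacing the extra symbol by a long term. What is new is the choice of $q_N$, the lower bound against all proofs in $\PA$, and the undecidability results that follow.

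The paper is organised as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the calculus and explains how a unifier turns one proof into another (Observation~\ref{obs:template}).
\item In Section~\ref{sec:count}, we associate a unification problem with a Diophantine equation (Definition~\ref{def:induced}) and prove its unification condition inside arithmetic (Lemma~\ref{lem:condition}). This gives the short proofs (Theorem~\ref{thm:short}).
\item In Section~\ref{sec:undec}, we introduce \emph{$p$-values} (Definition~\ref{def:pval}) and use them to remove the false hypothesis from short proofs (Lemma~\ref{lem:elim}). We then complete the reduction, first for formulas and then for sentences.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $L=\{0,S,+,\cdot,=\}$. Formulas are built with $\neg$, $\to$ and $\forall$, and the other connectives and $\exists$ are abbreviations. We write $\equiv$ for syntactic identity, $\num{n}$ for the numeral $S^n0$, and $A[t/x]$ for the result of replacing the free occurrences of $x$ in $A$ by $t$. We divide the variables into two infinite sets, the \emph{tags} $p_1,p_2,\ldots$ and the \emph{ordinary} variables. The calculus treats both kinds alike. An expression is \emph{tag-free} if no tag occurs in it.

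\begin{definition}[Peano arithmetic~\cite{Men97}]\label{def:pa}
The calculus $\PA$ has the following axioms, where $A,B,C$ are arbitrary formulas, $x$ is an arbitrary variable, and $t$ is an arbitrary term:
\begin{itemize}
\item[(P)] $A\to(B\to A)$, \quad $(A\to(B\to C))\to((A\to B)\to(A\to C))$,\\ $(\neg B\to\neg A)\to((\neg B\to A)\to B)$.
\item[(Q1)] $\forall x A\to A[t/x]$, where $t$ is free for $x$ in $A$.
\item[(Q2)] $\forall x(A\to B)\to(A\to\forall xB)$, where $x$ is not free in $A$.
\item[(Ar)] Eight formulas in fixed ordinary variables $v_1,v_2,v_3$:
\begin{gather*}
v_1=v_2\to(v_1=v_3\to v_2=v_3),\qquad v_1=v_2\to Sv_1=Sv_2,\\
0\neq Sv_1,\qquad Sv_1=Sv_2\to v_1=v_2,\qquad v_1+0=v_1,\\
v_1+Sv_2=S(v_1+v_2),\qquad v_1\cdot 0=0,\qquad v_1\cdot Sv_2=v_1\cdot v_2+v_1.
\end{gather*}
\item[(Ind)] $A[0/x]\to(\forall x(A\to A[Sx/x])\to\forall xA)$.
\end{itemize}
The rules are \emph{modus ponens} (from $A$ and $A\to B$ infer $B$) and \emph{generalisation} (from $A$ infer $\forall xA$).
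\end{definition}

A \emph{proof} is a finite sequence of formulas, called \emph{lines} or \emph{steps}, each of which is an axiom or follows from earlier lines by a rule. We write $\PA\vdash_k A$ if $A$ is the last line of a proof with at most $k$ steps.

Most of our lower bounds hold for a more generous calculus $\PA^+$. Its additional axioms are all propositional tautologies and the identity schema
\begin{itemize}
\item[(Id)] $t=t'\to(A[t/x]\to A[t'/x])$, where $t$ and $t'$ are free for $x$ in $A$.
\end{itemize}

Let $L'$ extend $L$ by finitely many function symbols, which we call \emph{function variables}. By $\PA(L')$ we denote the calculus of Definition~\ref{def:pa} with its schemata ranging over $L'$. It has no further axioms, and in particular no equality axioms for the function variables.

A \emph{second-order substitution} $\theta$ assigns to each function variable $G$ of arity $n$ an expression $\lambda x_1\ldots x_n.\,t_G$. Here $x_1,\ldots,x_n$ are distinct ordinary variables, and $t_G$ is an $L$-term whose variables are among the $x_i$ and the tags. We put
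\[
G(s_1,\ldots,s_n)\theta\ \equiv\ t_G[s_1\theta/x_1,\ldots,s_n\theta/x_n],
\]
and let $\theta$ fix variables and commute with all other symbols. A \emph{unification problem} is a finite set $\U$ of tag-free $L'$-equations. We call $\theta$ a \emph{unifier} of $\U$ if $t\theta\equiv t'\theta$ for every equation $t=t'$ in $\U$. By $\PA(L')+\U$ we denote the calculus with the members of $\U$ as additional axioms. The next observation is standard.

\begin{observation}\label{obs:template}
Let $A$ be a tag-free formula provable in $\PA(L')+\U$. Then there is a number $k$ such that $\PA\vdash_k A\theta$ for every unifier $\theta$ of $\U$.
\end{observation}
\begin{proof}
Fix a proof of $A$. After renaming any tags in it to unused ordinary variables, we may assume that it is tag-free. Apply $\theta$ to every line.

For an ordinary variable $x$, induction on terms and formulas gives $(B[t/x])\theta\equiv(B\theta)[t\theta/x]$. Every variable of a term $t\theta$ is a variable of $t$ or a tag, and no tag is quantified in the proof. Hence the side conditions of (Q1) and (Q2) are preserved. Thus axioms of $\PA(L')$ become axioms of $\PA$, and inferences remain inferences.

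Each member of $\U$ becomes an equation $t=t$. We derive it by appending a generalisation, an instance of (Q1) and a modus ponens to a fixed proof of $v_1=v_1$. The total number of steps does not depend on $\theta$.
\end{proof}

Apart from basic facts of first-order logic and computability, we use only the following result.

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich~\cite{Mat93}]\label{thm:dprm}
Every recursively enumerable relation on $\N$ is defined in the standard model by a formula $\exists u_1\ldots\exists u_l\;(r=s)$, where $r$ and $s$ are $L$-terms.
\end{theorem}

\section{Counters and Short Proofs}\label{sec:count}

Throughout this section, $r$ and $s$ are $L$-terms whose variables are among the ordinary variables $u_0,\ldots,u_l$. We put
\[
D\ :=\ \exists u_1\ldots\exists u_l\;(r=s)
\]
and write $D(t)$ for $D[t/u_0]$. We fix five more ordinary variables $v,w,x,y,z$. For a term $q$, let
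\[
\Theta_q\ :=\ \forall x\,\forall y\,\forall z\,\bigl((z=x\cdot y\to q=S0)\wedge(z\neq x\cdot y\to q=0)\bigr).
\]
An $L$-term $q$ is \emph{admissible} if its variables are among $x,y,z$ and the tags. We then write $q(t_1,t_2,t_3)$ for $q[t_1/x,t_2/y,t_3/z]$. Our goal is to prove $\Theta_q\to D(\num{e})$, whenever $D(\num{e})$ is true, in a number of steps that depends neither on $e$ nor on $q$.

\begin{definition}[Induced problem and counters]\label{def:induced}
Let $\Sub$ consist of $u_0,\ldots,u_l$ and all subterms of $r$ and $s$. The language $L'$ has a ternary function variable $f$, a unary function variable $F_t$ for each $t\in\Sub$, and a ternary function variable $M_P$ for each product $P\in\Sub$. The \emph{counter} of $t\in\Sub$ is the closed term
\[
\cnt{t}\ :=\ F_t(0).
\]
The \emph{induced problem} $\U$ consists of the following equations, whenever the subscripts belong to $\Sub$:
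\begin{itemize}
\item[(U1)] $F_t(Sz)=SF_t(z)$.
\item[(U2)] $F_0(z)=z$, \quad $F_{St}(z)=SF_t(z)$, \quad $F_{t+t'}(z)=F_{t'}(F_t(z))$.
\item[(U3)] For $P\equiv t\cdot t'$,
\[
M_P\bigl(y,z,\;w+f(\cnt{t},F_{t'}(y),F_P(z))\bigr)\ =\ M_P(Sy,F_t(z),w)+f(\cnt{t},y,z).
\]
\item[(U4)] $F_r(z)=F_s(z)$.
\end{itemize}
\end{definition}

The intended value of $F_t$ is a string of successors whose length is the value of $t$ at a solution. A unifier of this kind turns $\cnt{t}$ into the numeral for that length.

\begin{example}
Let $r\equiv u_1\cdot u_1$ and $s\equiv u_0$, so that $D$ defines the squares. For any admissible $q$, the solution $u_0=4$, $u_1=2$ gives the unifier
\begin{gather*}
f\mapsto\lambda xyz.\,q,\qquad F_{u_1}\mapsto\lambda z.\,S^2z,\qquad F_{u_0}\mapsto\lambda z.\,S^4z,\qquad F_{r}\mapsto\lambda z.\,S^4z,\\
M_r\mapsto\lambda yzw.\,\bigl(w+q(\num{2},Sy,S^2z)\bigr)+q(\num{2},y,z).
\end{gather*}
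A larger square needs a larger unifier, but the problem $\U$ stays the same.
\end{example}

\begin{lemma}\label{lem:unifier}
Let $q$ be admissible and let $D(\num{e})$ be true in $\N$. Then $\U$ has a unifier $\theta$ such that $f(x,y,z)\theta\equiv q$ and $\cnt{u_0}\theta\equiv\num{e}$.
\end{lemma}
\begin{proof}
Choose a solution of $r=s$ in $\N$ with $u_0=e$, and let $|t|$ be the value of $t\in\Sub$ at this solution. Let $\theta$ map $f$ to $\lambda xyz.\,q$ and $F_t$ to $\lambda z.\,S^{|t|}z$. In each of (U1), (U2) and (U4), both sides become strings of successors of the same length applied to $z$. Hence they become identical.

For $P\equiv t\cdot t'$, put $m=|t|$, $n=|t'|$ and $b_i:=q(\num{m},S^iy,S^{mi}z)$. Let $\theta$ map $M_P$ to
\[
\lambda yzw.\ (\cdots((w+b_{n-1})+b_{n-2})+\cdots)+b_0,
\]
which means $\lambda yzw.\,w$ if $n=0$. Since $|P|=mn$, the third argument on the left of (U3) becomes $w+b_n$. On the right, replacing $y$ by $Sy$ and $z$ by $S^mz$ turns each $b_i$ into $b_{i+1}$. Thus both sides become $(\cdots((w+b_n)+b_{n-1})+\cdots)+b_0$.
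\end{proof}

We now recover the arithmetic from the equations. Let $T$ be the calculus $\PA(L')+\U$ with the additional axiom $\Theta_{f(x,y,z)}$. When reasoning in $T$, we may instantiate the variables of any theorem of $\PA$, and of any member of $\U$, by $L'$-terms. In particular, equality is an equivalence relation respected by $S$, $+$ and $\cdot$, and the semiring and cancellation laws hold. We may \emph{not} replace equals by equals below a function variable. The one such replacement that we need is justified by induction in~\eqref{eq:zero}.

\begin{lemma}\label{lem:shift}
For every $t\in\Sub$, the calculus $T$ proves $F_t(z)=z+\cnt{t}$.
\end{lemma}
\begin{proof}
We use induction on $z$ in $T$. The base case is $F_t(0)=0+F_t(0)$. In the step case, (U1) and the induction hypothesis give $F_t(Sz)=SF_t(z)=S(z+\cnt{t})=Sz+\cnt{t}$.
\end{proof}

\begin{lemma}\label{lem:product}
For every product $P\equiv t\cdot t'$ in $\Sub$, the calculus $T$ proves $\cnt{P}=\cnt{t}\cdot\cnt{t'}$.
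\end{lemma}
\begin{proof}
We reason in $T$, writing $c$ for $\cnt{t}$ and $M$ for $M_P$. First,
\begin{equation}\label{eq:zero}
w=0\ \to\ M(y,z,w)=M(y,z,0).
\end{equation}
This follows by induction on $w$. For $0$ the conclusion holds by reflexivity, and for $Sw$ the premise is refutable. Now define
\[
\Bad(y,z)\ :=\ z=c\cdot y\ \wedge\ F_P(z)\neq c\cdot F_{t'}(y).
\]
We claim that
\begin{equation}\label{eq:descent}
\Bad(y,z)\ \to\ \Bad(Sy,F_t(z))\ \wedge\ M(y,z,0)=S\,M(Sy,F_t(z),0).
\end{equation}
Assume $\Bad(y,z)$. By Lemma~\ref{lem:shift} and (U1),
\begin{align*}
F_t(z)&=z+c=c\cdot y+c=c\cdot Sy,\\
F_P(F_t(z))&=F_t(z)+\cnt{P}=(z+\cnt{P})+c=F_P(z)+c,\\
c\cdot F_{t'}(Sy)&=c\cdot SF_{t'}(y)=c\cdot F_{t'}(y)+c.
\end{align*}
The first line is the first conjunct of $\Bad(Sy,F_t(z))$. The second conjunct follows from the other two lines by cancellation.

Next, the axiom $\Theta_{f(x,y,z)}$ gives $f(c,y,z)=S0$ and $f(c,F_{t'}(y),F_P(z))=0$. Hence the term $0+f(c,F_{t'}(y),F_P(z))$ equals $0$. We substitute this term for $w$ in~\eqref{eq:zero}, and $0$ for $w$ in (U3), to obtain
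\begin{align*}
M(y,z,0)&=M\bigl(y,z,\;0+f(c,F_{t'}(y),F_P(z))\bigr)\\
&=M(Sy,F_t(z),0)+f(c,y,z)\ =\ S\,M(Sy,F_t(z),0).
\end{align*}
This proves~\eqref{eq:descent}. We now show by induction on $v$ that
\[
\forall y\,\forall z\,\bigl(\Bad(y,z)\to M(y,z,0)\neq v\bigr).
\]
\proofcase{Base case:} If $\Bad(y,z)$, then $M(y,z,0)$ equals a successor by~\eqref{eq:descent}, so it differs from $0$.
\proofcase{Step case:} Suppose $\Bad(y,z)$ and $M(y,z,0)=Sv$. Then~\eqref{eq:descent} gives $\Bad(Sy,F_t(z))$ and $M(Sy,F_t(z),0)=v$, contrary to the induction hypothesis.

\smallskip
Taking $M(0,0,0)$ for $v$ and $0$ for $y$ and $z$, we conclude $\neg\Bad(0,0)$. Since $0=c\cdot 0$, this means $F_P(0)=c\cdot F_{t'}(0)$, as required.
\end{proof}

The next lemma plays the role of the unification condition of~\cite{CP26}. It states, within arithmetic, that the counters satisfy the Diophantine equation.

\begin{lemma}[Internal unification condition]\label{lem:condition}
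The calculus $\PA(L')+\U$ proves
\[
\Theta_{f(x,y,z)}\to D(\cnt{u_0}).
\]
\end{lemma}
\begin{proof}
For $t\in\Sub$, let $\hat t$ be the result of replacing each $u_i$ in $t$ by $\cnt{u_i}$. We show by induction on the term $t$ that $T$ proves $\cnt{t}=\hat t$.
\proofcase{Base case:} For $t\equiv u_i$ the two sides are identical. For $t\equiv 0$ we use (U2) with $0$ for $z$.
\proofcase{Step case:} By (U2) and Lemmas~\ref{lem:shift} and~\ref{lem:product}, the calculus $T$ proves
\begin{gather*}
\cnt{St}=S\,\cnt{t},\qquad \cnt{t+t'}=F_{t'}(\cnt{t})=\cnt{t}+\cnt{t'},\\
\cnt{t\cdot t'}=\cnt{t}\cdot\cnt{t'}
\end{gather*}
for the compound terms in $\Sub$. The claim follows from the induction hypothesis, because $S$, $+$ and $\cdot$ respect equality.

\smallskip
By (U4), $T$ proves $\cnt{r}=\cnt{s}$, and hence $\hat r=\hat s$. With $\cnt{u_1},\ldots,\cnt{u_l}$ as witnesses, it proves $D(\cnt{u_0})$. Since $\Theta_{f(x,y,z)}$ is a sentence, the deduction theorem applies.
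\end{proof}

\begin{theorem}\label{thm:short}
There is a number $k_0$, depending only on $D$, such that
\[
\PA\vdash_{k_0}\Theta_q\to D(\num{e})
\]
for every admissible term $q$ and every $e$ for which $D(\num{e})$ is true in $\N$.
\end{theorem}
\begin{proof}
Let $k_0$ be the number that Observation~\ref{obs:template} provides for the formula of Lemma~\ref{lem:condition}. The unifier of Lemma~\ref{lem:unifier} turns this formula into $\Theta_q\to D(\num{e})$.
\end{proof}

\section{Undecidability of $k$-Provability}\label{sec:undec}

From now on, all terms and formulas belong to $L$. For $N\geq 1$, let $q_N$ be the admissible term
\[
((p_1\cdot x)\cdot y)\cdot z\ +\ \cdots\ +\ ((p_N\cdot x)\cdot y)\cdot z,
\]
with the sum bracketed to the left, and write $\Theta_N$ for $\Theta_{q_N}$. The free variables of $\Theta_N$ are $p_1,\ldots,p_N$. Theorem~\ref{thm:short} applies to $q_N$ with a bound independent of $N$. To obtain a converse, we change the way terms are evaluated.

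\begin{definition}[$p$-Values]\label{def:pval}
Let $p$ be a tag. A \emph{$p$-term} is a term of the form $((p\cdot t_1)\cdot t_2)\cdot t_3$. A \emph{$p$-stub} is a term of one of the forms $p$, $\;p\cdot t_1$ or $(p\cdot t_1)\cdot t_2$.

Let $\M$ be a model of $\PA$. For $a,b,c\in\M$, let $\chi(a,b,c)$ be $1$ if $c=ab$ and $0$ otherwise. The \emph{$p$-value} of a term under an assignment $\alpha$ in $\M$ is defined recursively:
\begin{itemize}
\item a variable $\xi$ has the value $\val(\xi,\alpha)=\alpha(\xi)$,
\item a $p$-term has the value
\[
\val\bigl(((p\cdot t_1)\cdot t_2)\cdot t_3,\alpha\bigr)=\chi\bigl(\val(t_1,\alpha),\val(t_2,\alpha),\val(t_3,\alpha)\bigr),
\]
\item for every other term, the outermost symbol is interpreted as in $\M$ and applied to the $p$-values of the immediate subterms.
\end{itemize}
We write $\alpha\models_p t=t'$ if $\val(t,\alpha)=\val(t',\alpha)$, and extend $\models_p$ to all formulas by the usual clauses for $\neg$, $\to$ and $\forall$. A formula is \emph{$p$-valid} if it is satisfied in this sense by every assignment in every model of $\PA$.
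\end{definition}

Four facts are immediate from the definition. Whether $\alpha\models_p A$ holds depends only on the values of the free variables of $A$. If $p$ does not occur in an expression, the expression has its usual meaning. The relation that a formula defines under $\models_p$ is definable in $\M$ in the usual sense, because $\chi$ is. Finally, a term is a $p$-stub for at most one tag $p$.

Since $p$-values depend on the shape of a term, they do not always respect substitution.

\begin{example}\label{ex:stub}
The formula
\[
\forall v\,(v\cdot 0=0)\ \to\ ((p\cdot 0)\cdot 0)\cdot 0=0
\]
is an instance of (Q1), but it is not $p$-valid. Its premise has the usual meaning, whereas the $p$-term in its conclusion has the value $\chi(0,0,0)=1$. The substituted term $(p\cdot0)\cdot0$ is a $p$-stub, and the substitution completes it to a $p$-term. For every other tag $p'$, the formula is $p'$-valid.
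\end{example}

Apart from substituting for $p$ itself, this is the only thing that can go wrong.

\begin{lemma}\label{lem:subst}
Let $\xi$ be a variable other than $p$, and let $t$ be a term that is not a $p$-stub. For an assignment $\alpha$, let $\alpha'$ agree with $\alpha$ except that $\alpha'(\xi)=\val(t,\alpha)$. Then
\begin{enumerate}
\item $\val(g[t/\xi],\alpha)=\val(g,\alpha')$ for every term $g$, and
\item $\alpha\models_p A[t/\xi]$ if and only if $\alpha'\models_p A$, whenever $t$ is free for $\xi$ in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that a product $g\equiv g_1\cdot h_1$ is a $p$-term if $g[t/\xi]$ is one. In this case $g_1[t/\xi]$ is a stub $(p\cdot t_1)\cdot t_2$. As $t$ is not a stub, $g_1$ is not $\xi$, so $g_1\equiv g_2\cdot h_2$ with $g_2[t/\xi]\equiv p\cdot t_1$. For the same reason, $g_2\equiv g_3\cdot h_3$ with $g_3[t/\xi]\equiv p$. Once more $g_3$ is not $\xi$, so $g_3\equiv p$ and $g$ is a $p$-term. We now prove (1) by induction on $g$.
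\proofcase{Base case:} If $g$ is a variable or $0$, the claim holds by the definition of $\alpha'$.
\proofcase{Step case:} If $g$ is a $p$-term, then so is $g[t/\xi]$, because $\xi$ is not $p$. We apply the induction hypothesis to the three arguments. If $g$ is compound but not a $p$-term, then $g[t/\xi]$ has the same outermost symbol and is not a $p$-term either. We apply the induction hypothesis to the immediate subterms.

\smallskip
Part (2) follows from (1) by the usual induction on $A$, since the clauses for connectives and quantifiers are unchanged.
\end{proof}

\begin{lemma}\label{lem:sound}
If a $\PA^+$-proof has at most $a$ axiom lines, then its last line is $p$-valid for all but at most $3a$ tags $p$.
\end{lemma}
\begin{proof}
Both rules preserve $p$-validity. It therefore suffices to show that each axiom is $p$-valid for all but at most three tags. We write $\xi$ for the variable displayed in a schema.
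\begin{itemize}
\item Tautologies and instances of (Q2) are $p$-valid for every $p$. So are the axioms (Ar), since they are tag-free.
\item By Lemma~\ref{lem:subst}, an instance $\forall\xi A\to A[t/\xi]$ of (Q1) is $p$-valid unless $\xi\equiv p$ or $t$ is a $p$-stub. This excludes at most two tags.
\item By the same lemma, an instance $t=t'\to(A[t/\xi]\to A[t'/\xi])$ of (Id) is $p$-valid unless $\xi\equiv p$ or one of $t,t'$ is a $p$-stub. This excludes at most three tags.
\item Consider an instance of (Ind) for $A$ and $\xi$, where $\xi$ is not $p$. Given $\M$ and $\alpha$, let $X$ be the set of values of $\xi$ for which $A$ holds under $\models_p$. Neither $0$ nor $S\xi$ is a $p$-stub. So by Lemma~\ref{lem:subst}, the two premises say that $X$ contains $0$ and is closed under successor. Since $X$ is definable with parameters, it is all of $\M$. This excludes at most one tag.\qedhere
\end{itemize}
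\end{proof}

It follows that a proof with few axioms gains nothing from the hypothesis $\Theta_N$ except speed.

\begin{lemma}[Elimination]\label{lem:elim}
Let $E$ be a tag-free sentence. Suppose that
\[
\Theta_N\to E\qquad\text{or}\qquad\forall p_1\ldots\forall p_N\,(\Theta_N\to E)
\]
has a $\PA^+$-proof with fewer than $N/3$ axiom lines. Then $\PA$ proves $E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sound}, the proved formula is $p$-valid for some $p\equiv p_i$ with $i\leq N$. Let $\M$ be any model of $\PA$, and let $\alpha$ assign $0$ to every variable. In both cases $\alpha\models_p\Theta_N\to E$.

Let $\beta$ differ from $\alpha$ at most on $x,y,z$. For $j\neq i$, the $j$-th summand of $q_N$ does not contain $p$. It thus has its usual value under $\beta$, which is $0$ because $\beta(p_j)=0$. The $i$-th summand is a $p$-term. Therefore
\[
\val(q_N,\beta)=\chi(\beta(x),\beta(y),\beta(z)).
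\]
The formula $z=x\cdot y$ and the terms $0$ and $S0$ have their usual meaning, so $\alpha\models_p\Theta_N$. Hence $\alpha\models_p E$. As $E$ is tag-free, it is true in $\M$. The claim follows from the completeness theorem.
\end{proof}

We can now complete the reduction for formulas with free variables.

\begin{theorem}\label{thm:gap}
Let $W\subseteq\N$ be recursively enumerable, let $D$ define $W$ as in Theorem~\ref{thm:dprm}, and let $k_0$ be as in Theorem~\ref{thm:short}. Put $\Phi_N:=\Theta_N\to D$ and $\Phi_N(\num{e}):=\Phi_N[\num{e}/u_0]$. Then for all $N\geq1$ and $e\in\N$:
\begin{enumerate}
\item $\PA$ proves $\Phi_N$, and hence $\Phi_N(\num{e})$,
\item if $e\in W$, then $\PA\vdash_{k_0}\Phi_N(\num{e})$, and
\item if $e\notin W$, then every $\PA^+$-proof of $\Phi_N(\num{e})$ has at least $N/3$ steps.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $0=0\cdot0$, the formula $\Theta_N$ implies $q_N(0,0,0)=S0$. Each summand of $q_N(0,0,0)$ has the form $t\cdot 0$, so $\PA$ proves $q_N(0,0,0)=0$. Thus $\PA$ refutes $\Theta_N$, which gives (1). Part (2) is Theorem~\ref{thm:short}. For (3), a shorter proof would make $D(\num{e})$ provable by Lemma~\ref{lem:elim}. It would then be true in $\N$, so $e\in W$.
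\end{proof}

To obtain sentences we quantify the tags. This costs $N$ further steps, so the length of the proof no longer directly bounds the number of axioms by $N/3$. The next lemma shows that these steps cannot be spent on anything else.

\begin{lemma}\label{lem:closing}
If $\PA\vdash_{N+d}\forall p_1\ldots\forall p_N\,A$, then this formula has a $\PA$-proof with at most $d+1$ axiom lines.
\end{lemma}
\begin{proof}
Take a shortest proof and fix a justification for each line. Suppose it has $a$ axiom lines, $g$ generalisations and $m$ applications of modus ponens, so that $a+g+m\leq N+d$. By minimality, every line except the last is a premise of some inference. Hence $a+g+m-1\leq g+2m$, that is, $a\leq m+1$. It remains to show $a+g\geq N$, for then $m\leq d$.

To each generalisation, and to each line justified by (Q1), (Q2) or (Ind), assign the variable that the rule or schema displays. At most $a+g$ variables are assigned. Suppose that some $p_i$ with $i\leq N$ is not among them. Interpret terms in $\N$ as usual. Define satisfaction as usual too, except that every formula beginning with $\forall p_i$ is false.

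Under this definition, satisfaction still depends only on the free variables. The usual substitution lemma also holds, because a formula beginning with $\forall p_i$ still does so after a substitution. Hence (P) and (Ar) are valid, and so are the instances of (Q1), (Q2) and (Ind) whose displayed variable is not $p_i$. Modus ponens preserves validity, as does generalisation on a variable other than $p_i$. Thus every line of the proof is valid. But $\forall p_i\ldots\forall p_N\,A$ is false under all assignments, and therefore so is the last line. This contradiction shows that $a+g\geq N$.
\end{proof}

We are now ready for our main result.

\begin{theorem}\label{thm:main}
Let $W\subseteq\N$ be recursively enumerable. For every sufficiently large $k$ there is a formula $\varphi$, with no free variable other than $u_0$, such that $\PA$ proves $\forall u_0\,\varphi$ and, for all $e\in\N$,
\[
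\PA\vdash_k\varphi[\num{e}/u_0]\quad\Longleftrightarrow\quad e\in W.
\]
In particular, for every sufficiently large $k$, the set of sentences that have a $\PA$-proof of at most $k$ steps is $\Sigma^0_1$-complete, and hence undecidable.
\end{theorem}
\begin{proof}
Take $D$, $k_0$ and $\Phi_N$ from Theorem~\ref{thm:gap}. Given $k\geq 4k_0+4$, put $N=k-k_0$ and $\varphi:=\forall p_1\ldots\forall p_N\,\Phi_N$. By Theorem~\ref{thm:gap}(1), $\PA$ proves $\forall u_0\,\varphi$.
\proofcase{$\Longrightarrow$:} By Lemma~\ref{lem:closing}, the sentence $\varphi[\num{e}/u_0]$ has a proof with at most $k_0+1$ axiom lines. Since $N\geq 3k_0+4$, this is fewer than $N/3$. By Lemma~\ref{lem:elim}, $\PA$ proves $D(\num{e})$, so $e\in W$.
\proofcase{$\Longleftarrow$:} We append $N$ generalisations to the proof given by Theorem~\ref{thm:gap}(2).

\smallskip
For the last statement, choose $W$ to be $\Sigma^0_1$-complete, and note that the sentences provable in at most $k$ steps form a recursively enumerable set.
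\end{proof}

This answers the question of Section~\ref{sec:intro}. Lemma~\ref{lem:closing} counts steps exactly and so depends on the calculus. Theorem~\ref{thm:gap} leaves an arbitrarily large margin, which makes it easy to transfer. Call a calculus $C$, whose formulas include ours, \emph{comparable} to $\PA$ if for every $k$ there is a $k'$ such that, for all our formulas $A$,
\[
\PA\vdash_kA\ \Longrightarrow\ C\vdash_{k'}A\qquad\text{and}\qquad C\vdash_kA\ \Longrightarrow\ \PA^+\vdash_{k'}A.
\]
This holds whenever the axioms and rules on each side have derivations of bounded length on the other. For instance, one may change the propositional schemata, use Kleene's quantifier rules~\cite{Kle52}, add identity schemata, state (Ar) for arbitrary terms, or state induction as a rule.

\begin{corollary}\label{cor:robust}
If $C$ is comparable to $\PA$, then $\{A\mid C\vdash_kA\}$ is undecidable for every sufficiently large $k$.
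\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gap} to an undecidable $W$. Let $k$ be so large that $\PA\vdash_{k_0}A$ implies $C\vdash_kA$. Choose $k'$ such that $C\vdash_kA$ implies $\PA^+\vdash_{k'}A$, and put $N=3k'+1$. Then $e\in W$ if and only if $C\vdash_k\Phi_N(\num{e})$.
\end{proof}

The same margin rules out any algorithm that finds approximately shortest proofs.

\begin{corollary}\label{cor:approx}
Let $h\colon\N\to\N$ be any function. There is no algorithm that, given a theorem $A$ of $\PA$, returns a proof of $A$ with at most $h(k)$ steps, where $k$ is the least number with $\PA\vdash_kA$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gap} to an undecidable $W$, and put $K=\max_{k\leq k_0}h(k)$ and $N=3K+1$. Every $\Phi_N(\num{e})$ is a theorem, so such an algorithm would halt on it. The returned proof would have at most $K$ steps exactly when $e\in W$.
\end{proof}

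Finally, we show that Kreisel's conjecture has no version that is uniform in the formula.

\begin{corollary}\label{cor:kreisel}
There is a number $k$ with the following property. For every $n$ there is a formula $A$ such that $\PA\vdash_kA[\num{e}/u_0]$ for all $e\in\N$, but $\forall u_0\,A$ has no $\PA$-proof of at most $n$ steps.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:dprm}, the relation ``machine $i$ does not halt within $e$ steps'' has a Diophantine definition. Let $D_i$ be this definition with the numeral $\num{i}$ for the machine and the variable $u_0$ for the time. The set of $i$ for which $\forall u_0\,D_i$ is true is not recursively enumerable, whereas its subset on which $\forall u_0\,D_i$ is provable is. So for some $i$ and $D:=D_i$, the sentence $\forall u_0\,D$ is true but unprovable.

Let $k$ be the bound of Theorem~\ref{thm:short} for $D$, and put $A:=\Theta_N\to D$ with $N=3n+7$. All instances $A[\num{e}/u_0]$ are provable in $k$ steps. From a proof of $\forall u_0\,A$ with at most $n$ steps, (Q2) and modus ponens would give a proof of $\Theta_N\to\forall u_0\,D$ with at most $n+2<N/3$ steps. This contradicts Lemma~\ref{lem:elim}.
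\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that $k$-provability in the usual Hilbert-style formulation of Peano arithmetic is undecidable for every sufficiently large $k$, even for sentences known to be theorems. A solution of a Diophantine equation is stored in the multiplicities of a second-order unifier, and one fixed proof reads these multiplicities back. That proof needs a function which no term of arithmetic defines. The term $q_N$ imitates this function in all proofs with fewer than $N/3$ axioms.

Kreisel's conjecture itself is not settled by our results, because the formulas $\forall u_0\,A$ in Corollary~\ref{cor:kreisel} do have long proofs. By the same argument, it would fail if the hypothesis $\Theta_q$ could be dropped from Theorem~\ref{thm:short}. We have not tried to determine the least $k$ for which $k$-provability is undecidable. Our method also leaves open the case of calculi that instantiate an unbounded block of quantifiers in one step, or that admit only universally closed induction axioms.

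\end{document}
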